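\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,booktabs}
\allowdisplaybreaks

\newcommand{\dv}{{\mathbf d}}
\newcommand{\Yv}{{\mathbf Y}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Bsf}{{\mathsf B}}
\newcommand{\Ksf}{{\mathsf K}}
\newcommand{\Msf}{{\mathsf M}}
\newcommand{\Nsf}{{\mathsf N}}
\newcommand{\Rsf}{{\mathsf R}}
\newcommand{\Usf}{{\mathsf U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rlin}[1]{\Rsf^{\rm lin}_{\rm #1}}
\newcommand{\Ropt}[1]{\Rsf^{\star}_{\rm #1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}

\title{Device-to-Device Private Caching with Coded Placement: The Optimal Load for Many Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
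The optimal load of coded caching with $\Ksf$ users, $\Nsf$ files and memory $\Msf$ is known in general only up to a constant factor. For linear placement and arbitrary delivery, we determine it up to a factor $1+o(1)$ in large systems with many users, at every memory size. On a shared link it is $(\Nsf-\Msf)/(\Msf+1)$ for all $\Ksf\ge\Nsf$. In a Device-to-Device (D2D) network, with or without demand privacy, it is $(\Nsf-\Msf)/(\Msf+1-\Nsf/\Ksf)$ when $\Ksf/\Nsf$ is an integer or tends to infinity. Reaching these loads takes a new private scheme with coded caches and uncoded transmissions, which gains a factor of up to $1.298$ over uncoded placement. For $\Msf\le1$ and $\Ksf/\Nsf\to\infty$, this scheme is asymptotically optimal among all codes. We also prove that Shannon-type inequalities cannot extend the last statement to all memory sizes.
\end{abstract}

\section{Introduction}
\label{sec:intro}

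In the shared-link model of Maddah-Ali and Niesen (MAN)~\cite{MAN}, each of $\Ksf$ users fills a cache of $\Msf$ files from a library of $\Nsf$ files. Each user then requests a file, and one broadcast must serve them all. Under uncoded placement, the worst-case length of this broadcast (the \emph{load}) is minimized by the MAN scheme if $\Nsf\ge\Ksf$~\cite{WTP}, and by the scheme of Yu, Maddah-Ali and Avestimehr (YMA) in general~\cite{YMA}. Under arbitrary placement, the best general guarantee is a factor of $2.00884$~\cite{YMA2}. Coded placement is known to help for small caches~\cite{CFL,TC,GV}; see~\cite{Tun} for a recent account. However, the relative gain of these schemes vanishes when $\Ksf\gg\Nsf\gg1$. Exact tradeoffs, even for linear codes, are known only for small systems or special memory ranges~\cite{YMA2,Tian,CX}.

Ji, Caire and Molisch (JCM)~\cite{JCM} introduced the Device-to-Device (D2D) model, in which the users transmit from their own caches. Yapar \emph{et al.}~\cite{YWSC} determined its optimal load within a factor of $4$.

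Demand privacy was studied on the shared link in~\cite{WC,Kamath}; see~\cite{LLKL} for later results on small caches. Wan, Sun, Ji, Tuninetti and Caire~\cite{WSJTC} formulated private D2D caching with a trusted server. Their virtual-user scheme is within a factor of $12$ of optimal for $\Nsf<\Ksf$, and within $6$ for $\Nsf\ge\Ksf$ and $\Msf\ge2\Nsf/\Ksf$. Their extended paper~\cite{WSJTC2} dispenses with the server and proves a factor of $18$ under uncoded placement and user collusion. These results leave open the value of the optimal load, the cost of privacy, and whether the schemes or the converses are loose.

In this paper we show that both are loose when users outnumber files, and we improve them until they meet. Our contributions are the following.
(i) We give a private D2D scheme with load at most $\Nsf/(\Msf+1-\Nsf/\Ksf)$. It comes from a symmetry that exchanges memory and load.
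(ii) We prove a converse for linear placement and arbitrary delivery, which yields the tradeoffs stated in the abstract. It also shows that the MAN and JCM schemes are asymptotically optimal at their memory points for every $\Nsf\ge\Ksf$, including $\Nsf=\Ksf$.
(iii) For $\Msf\le1$ and $\Ksf/\Nsf\to\infty$, we prove a matching converse for all codes.
(iv) We show that Shannon-type inequalities miss the linear tradeoff by a constant factor in arbitrarily large systems.

\paragraph*{Notation Convention}
We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. System parameters are set in sans-serif type. Entropies are measured in units of one file. The terms $o(1)$ vanish as $\min\{\Ksf,\Nsf\}\to\infty$, uniformly in $\Msf$, and $f\sim g$ means $f=(1+o(1))g$. We often use the trapezoid bound
\begin{align}
\sum_{i\ge0}(u-iw)^+\ge\frac{u^2}{2w}+\frac u2,\qquad u\ge0,\ w>0.
\label{eq:trap}
\end{align}

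\section{System Model and Related Results}
\label{sec:model}

\subsection{System Model}

We use the $(\Ksf,\Nsf,\Msf)$ model of~\cite{WSJTC}, with $\Ksf\ge2$ and $\Nsf/\Ksf\le\Msf\le\Nsf$. The files $F_1,\dots,F_\Nsf$ are independent and uniform on $\mathbb F^\Bsf$, for a finite field $\mathbb F$. Below, $\epsilon_\Bsf\to0$ as $\Bsf\to\infty$.

{\it Placement Phase.}
User $k$ holds random metadata $P_k$, which is independent of the library and the demands and is shared only with the trusted server. It stores a function $Z_k$ of $P_k$ and the library, with $H(P_k,Z_k)\le\Msf+\epsilon_\Bsf$. The placement is \emph{linear} if every $Z_k$ is a linear function of the library for each value of $P_k$.

{\it Delivery Phase.}
The server has no access to the library. It learns the demand vector $\dv\in[\Nsf]^\Ksf$ and sends a query to each user. User $k$ broadcasts a function $X_{\dv,k}$ of its query, $P_k$ and $Z_k$. These functions are arbitrary. Let $X_\dv=(X_{\dv,k}:k\in[\Ksf])$.

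{\it Decoding and Privacy.}
The \emph{view} of user $k$ consists of $P_k$, $Z_k$, its query and $X_\dv$. The entropy of $F_{d_k}$ given this view must be at most $\epsilon_\Bsf$. For every set $\Sc$ of users, the joint law of their views may depend on $\dv$ only through $(d_k:k\in\Sc)$. This is privacy against collusion~\cite[Remark~1]{WSJTC}. Our converses do not use privacy, so the results also hold for non-colluding users.

{\it Objective.}
Load $\Rsf$ is achievable if $\sum_kH(X_{\dv,k})\le\Rsf+\epsilon_\Bsf$ for all $\dv$. Let $\Ropt{p}$ be the infimum of the achievable loads, and $\Ropt{d}$ the infimum without the privacy constraint. Let $\Ropt{s}$ be the infimum on a non-private shared link, where $0\le\Msf\le\Nsf$, the metadata is public, and $X_\dv$ may depend on the whole library. Then $\Ropt{s}\le\Ropt{d}\le\Ropt{p}$. Under linear placement we write $\Rlin{s}\le\Rlin{d}\le\Rlin{p}$.

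In the converse proofs we condition throughout on all metadata and on the randomness of the server. Every $Z_k$ and $X_\dv$ is then a function of the library, and in a D2D network $X_{\dv,k}$ is a function of $Z_k$. On average over the conditioning,
\begin{align}
H(Z_k)\le\Msf,\quad H(X_\dv)\le\Rsf,\quad H(F_{d_k}|X_\dv,Z_k)=0.
\label{eq:basic}
\end{align}
We omit $\epsilon_\Bsf$, since each proof uses~\eqref{eq:basic} a number of times that does not depend on $\Bsf$.

\subsection{Schemes with Uncoded Placement in~\cite{MAN,JCM,WSJTC}}

When $t=\Ksf\Msf/\Nsf$ is an integer, the MAN and JCM loads are, respectively,
\begin{align}
\frac{\Ksf-t}{t+1}=\frac{\Nsf-\Msf}{\Msf+\Nsf/\Ksf},\qquad
\frac{\Ksf-t}{t}=\frac{\Nsf-\Msf}{\Msf}.
\label{eq:known}
\end{align}
Let $\Usf=(\Ksf-1)\Nsf$. When $\tau=\Ksf\Msf-\Nsf$ is an integer, the scheme of~\cite[Theorem~2]{WSJTC} has load at most $(\Usf-\tau)/(\tau+1)$, and it is private against collusion~\cite{WSJTC2}. For $i\le\tau\le i+1$ with $i$ an integer, memory sharing gives a load of at most $(\Usf-\tau)/(i+1)\le(\Usf-\tau)/\tau$. The same argument applies to the MAN scheme. Hence, for all $\Msf$,
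\begin{align}
\Rlin{s}\le\frac{\Nsf-\Msf}{\Msf},\qquad
\Rlin{p}\le\frac{\Nsf-\Msf}{\Msf-\Nsf/\Ksf}.
\label{eq:old}
\end{align}

\section{Optimal Caching with Private Demands}
\label{sec:main}

The schemes above store subfiles and transmit sums. Ours stores sums and transmits subfiles.

\begin{thm}[Coded-Placement Scheme]
\label{thm:scheme}
For all $(\Ksf,\Nsf,\Msf)$,
\begin{align*}
\Rlin{s}&\le\frac{\Nsf}{\Msf+1},\\
\Rlin{p}&\le\frac{\Nsf}{1+\frac{\Ksf\Msf-\Nsf}{\Ksf-1}}\le\frac{\Nsf}{\Msf+1-\Nsf/\Ksf}.
\end{align*}
\end{thm}

\begin{thm}[Converse for Linear Placement]
\label{thm:linear}
Let $q=\lceil\Ksf/\Nsf\rceil$. Then
\begin{align}
\Rlin{s}&\ge(1-o(1))\,\frac{\Nsf-\Msf}{\Msf+\max\{1,\Nsf/\Ksf\}},\label{eq:convs}\\
\Rlin{d}&\ge(1-o(1))\,\frac{\Nsf-\Msf}{\Msf+(q-1)\Nsf/\Ksf}.\label{eq:convd}
\end{align}
\end{thm}

Together they give our main result.

\begin{thm}[Optimal Load]
\label{thm:main}
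Let $\min\{\Ksf,\Nsf\}\to\infty$.
\begin{enumerate}
\item[(a)] If $\Ksf\ge\Nsf$, then $\displaystyle\Rlin{s}\sim\frac{\Nsf-\Msf}{\Msf+1}$.
\item[(b)] If $\Nsf$ divides $\Ksf$, or if $\Ksf(\Msf+1)/\Nsf\to\infty$, then
\[
\Rlin{p}\sim\Rlin{d}\sim\frac{\Nsf-\Msf}{\Msf+1-\Nsf/\Ksf}.
\]
\item[(c)] If $\Ksf\le\Nsf$ and $\Ksf\Msf/\Nsf$ is an integer, then $\Rlin{s}$ and $\Rlin{d}$ are asymptotic to the MAN and JCM loads in~\eqref{eq:known}.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
The lower bounds follow from Theorem~\ref{thm:linear}. For (b), note that $(q-1)\Nsf/\Ksf$ equals $1-\Nsf/\Ksf$ in the first case, and exceeds it by at most $\Nsf/\Ksf=o(\Msf+1)$ in the second. Part (c) now follows from~\eqref{eq:known}.

Put $a=\Msf$ in (a) and $a=\Msf-\Nsf/\Ksf$ in (b), and let $\Msf<\Nsf$. By Theorem~\ref{thm:scheme} and~\eqref{eq:old}, we can achieve
\[
\frac{\Nsf-\Msf}{a+1}\cdot\min\Big\{\frac{\Nsf}{\Nsf-\Msf},\,1+\frac1a\Big\}.
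\]
The first entry tends to $1$ if $\Msf\le\sqrt\Nsf$. Otherwise $a\to\infty$, and the second entry tends to $1$.
\end{IEEEproof}

In particular, demand privacy is asymptotically free in case (b). For small caches we can drop the linearity assumption.

\begin{thm}[Converse for All Codes]
\label{thm:all}
Let $\Ksf\ge\Nsf$. Put $\rho(\Msf)=1/(\Msf+1)$ for $\Msf\le1$ and $\rho(\Msf)=1-\sqrt\Msf/2$ for $\Msf\ge1$. Then
\begin{align}
\Ropt{s}\ge\Nsf\rho(\Msf)-1-\frac{2\Nsf}{\sqrt{\lfloor\Ksf/\Nsf\rfloor}}.
\label{eq:all}
\end{align}
With Theorem~\ref{thm:scheme}, this gives $\Ropt{p}\sim\Ropt{d}\sim\Ropt{s}\sim\Nsf/(\Msf+1)$ when $\Msf\le1$ and $\Ksf/\Nsf\to\infty$.
\end{thm}

The next theorem explains why the usual methods cannot drop linearity for every $\Msf$. A \emph{polymatroid} is a monotone submodular set function that vanishes on the empty set. Every bound derived from Shannon-type inequalities also holds for polymatroids.

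\begin{thm}[Limit of Shannon-Type Inequalities]
\label{thm:barrier}
Let $a,b$ be positive multiples of $8$, and put $\Nsf=7ab/8$, $\Msf=29a/32$ and $\Rsf=29b/32$. For every $\Ksf$, there is a polymatroid on the symbols $F_n,Z_k,X_\dv$ that satisfies~\eqref{eq:basic}, has total rank $\Nsf$, and gives rank $l$ to every set of $l$ files.
\end{thm}

Here $\Rsf=\frac{841}{896}\Nsf/\Msf<0.94\,\Nsf/\Msf$, whereas $\Rlin{s}\sim\Nsf/\Msf$ for $\Ksf\ge\Nsf$ and $a,b\to\infty$. So either nonlinear placement saves a constant fraction of the load, or a tight converse needs non-Shannon inequalities. A gap of this kind was previously known for the system $\Nsf=\Ksf=3$~\cite{Tian,CX}.

\begin{rem}[Memory and load can be exchanged]
\label{rem:dual}
Fix $\Nsf$. If the pair $(\Msf,\Rsf)$ is achievable on the shared link for every number of users, then so is $(\Rsf,\Msf)$. Indeed, given $\Ksf$, take a scheme whose users are indexed by the vectors $\omega\in[\Nsf]^\Ksf$. Let new user $k$ cache the signal sent when each $\omega$ requests $F_{\omega_k}$. On demand $\dv$, broadcast the cache of the old user $\omega=\dv$. New user $k$ then decodes $F_{d_k}$. Theorem~\ref{thm:scheme} applies this exchange to the MAN scheme.
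\end{rem}

\begin{rem}[Closest earlier results]
For $\Ksf=\Nsf$, the load $(\Nsf-\Msf)/(\Msf+1)$ is achieved at integer $\Msf$ in~\cite{MAN}, at $\Msf=1/g$ for $g\in[\Nsf]$ in~\cite{CFL,GV}, and at $(\Nsf,\Msf)=(3,3/5)$ in~\cite{CX}. Theorem~\ref{thm:main}(a) shows that, to first order, this whole curve is the linear tradeoff and additional users cost nothing. Theorem~\ref{thm:all} is the mirror image, under Remark~\ref{rem:dual}, of the large-cache bound in~\cite[Theorem~4]{YMA2}. We prove it directly because the exchange would need far more users.
\end{rem}

\subsection{Example}
\label{sub:example}

We first show how one file of memory halves the load of a shared link, for any number of users. Index the files by $\mathbb Z_\Nsf$ and take $\mathbb F=\mathbb F_2$.

{\it Placement Phase.}
Split $F_n$ into equal subfiles $F_n(\mathbf a)$, one for each binary $\Ksf\times\Nsf$ matrix $\mathbf a$. Let $\mathbf e_{k,n}$ denote the unit matrices. User $k$ has a secret uniform shift $P_k\in\mathbb Z_\Nsf$. For every $\mathbf a$ it stores
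\[
\textstyle\bigoplus_{n}F_n(\mathbf a+\mathbf e_{k,n+P_k}),
\]
so $\Msf=1$. These sums resemble the parities of zigzag codes~\cite{TWB}.

{\it Delivery Phase.}
The values $Q_k=d_k+P_k$ are announced. Put $\chi(\mathbf a)=\bigoplus_ka_{k,Q_k}$. The broadcast consists of all $F_n(\mathbf a)$ with $\chi(\mathbf a)=0$. We have $\chi(\mathbf e_{k,n+P_k})=1$ exactly when $n=d_k$. So if $\chi(\mathbf a)=0$, user $k$ receives every term of its sum except $F_{d_k}(\mathbf a+\mathbf e_{k,Q_k})$, and can solve for that term. This yields the missing half of $F_{d_k}$.

{\it Performance.}
The load is $\Nsf/2$. For $\Ksf\gg\Nsf\gg1$, uncoded placement needs about $(1-e^{-1})\Nsf\approx0.632\Nsf$~\cite{YMA}.

\subsection{Proof of Theorem~\ref{thm:scheme}}

Let $m=(\Ksf\Msf-\Nsf)/(\Ksf-1)$, so that $m\ge\Msf-\Nsf/\Ksf$. Fix an integer $r\ge1$, and put
\[
\Omega=\mathbb Z_\Nsf^\Ksf\times[r],\qquad\ell=\lceil|\Omega|/(m+1)\rceil.
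\]

{\it Placement Phase.}
Split $F_n$ into $\Ksf$ equal parts $F^1_n,\dots,F^\Ksf_n$, one for each transmitter, as in~\cite{JCM,YWSC,WSJTC}. Split each part into equal subfiles $F^j_{n,\Tc}$, indexed by the $\ell$-subsets $\Tc$ of $\Omega$. As in~\cite{Kamath}, the metadata are independent uniform shifts $P_k\in\mathbb Z_\Nsf$. User $k$ stores $F^k_n$ for all $n$. For each $j\ne k$ and each $(\ell+1)$-subset $\Sc$ of $\Omega$, it also stores
\begin{align}
\bigoplus_{\omega\in\Sc}F^j_{\omega_k-P_k,\ \Sc\setminus\{\omega\}}.
\label{eq:sum}
\end{align}

{\it Delivery Phase.}
Every user receives the query $Q=(Q_1,\dots,Q_\Ksf)$, where $Q_k=d_k+P_k$. Let $\omega^*=(Q,1)\in\Omega$. User $j$ broadcasts $F^j_{n,\Tc}$ for all $n$ and all $\Tc\ni\omega^*$.

{\it Decodability.}
User $k$ still lacks the subfiles $F^j_{d_k,\Tc}$ with $j\ne k$ and $\omega^*\notin\Tc$. Take $\Sc=\Tc\cup\{\omega^*\}$ in~\eqref{eq:sum}. The term with $\omega=\omega^*$ is the missing subfile. The index set of every other term contains $\omega^*$, so that term was broadcast.

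{\it Privacy.}
The views of a set of users are determined by their own shifts and demands, the library, and the values $Q_k$ of the other users. For every $\dv$, these values are uniform and independent of the rest. Hence the scheme is private. Since user $k$ can announce $Q_k$ itself, the trusted server is not needed.

{\it Performance.}
For each $j$, the sums~\eqref{eq:sum} occupy $\frac1\Ksf\cdot\frac{|\Omega|-\ell}{\ell+1}\le\frac m\Ksf$ files. The memory is thus at most $(\Nsf+(\Ksf-1)m)/\Ksf=\Msf$. The load is $\Nsf\ell/|\Omega|$, which tends to $\Nsf/(m+1)$ as $r\to\infty$.

On a shared link, take $m=\Msf$ and use a single part, held by the transmitter. This gives the first bound. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:linear}}

The acyclic argument of~\cite{WTP,YMA2} reveals caches and requested files one at a time. It records only their total span, so it gains nothing when they overlap. We record the overlaps as well. Linearity is used only to form intersections. This is the common information property~\cite{HRSV}, which was applied to caching in~\cite{CX}.

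Identify a subspace $Y$ of linear forms on the library with the random variable that lists their values. Then $H(Y)=\dim(Y)/\Bsf$, and each $Z_k$ and $F_n$ is such a subspace. A \emph{flag} $\Yv$ is a chain $Y_0\supseteq Y_1\supseteq\cdots$ in which $Y_0$ is the whole space and $Y_y=0$ for large $y$. The \emph{empty flag} has $Y_1=0$. \emph{Inserting} a subspace $A$ produces the flag $\Yv'$ with
\[
Y'_y=Y_y+(Y_{y-1}\cap A),\qquad y\ge1.
\]
For uncoded subspaces inserted into the empty flag, $Y_y$ consists of the symbols inserted at least $y$ times.

Let $X$ be any function of the library. For real $\theta\ge1$ define
\begin{align*}
\Phi_\theta(\Yv)&=\sum_{y\ge1}(\theta-y)^+H(X|Y_y),\\
\lambda_y&=\min\{1,(\theta-y)^+\}.
\end{align*}
Note that $\sum_{i\ge y}\lambda_i=(\theta-y)^+$. Sums over $y$ start at $y=1$.

\begin{lem}
\label{lem:insert}
An insertion satisfies
\begin{align}
&\textstyle\sum_{i=1}^y\big(H(Y'_i)-H(Y_i)\big)=H(A|Y_y),\quad y\ge1,\label{eq:dim}\\
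&\textstyle\Phi_\theta(\Yv)-\Phi_\theta(\Yv')\ge\sum_y\lambda_yI(X;A|Y_y).\label{eq:pot}
\end{align}
In particular, it increases $\sum_yH(Y_y)$ by exactly $H(A)$.
\end{lem}

\begin{IEEEproof}
The subspaces $Y_{y-1}$ and $Y_y+A$ have intersection $Y'_y$ and sum $Y_{y-1}+A$. The dimension formula and the submodularity of entropy give
\begin{align*}
H(Y'_y)&=H(Y_{y-1})+H(Y_y,A)-H(Y_{y-1},A),\\
H(X,Y'_y)&\le H(X,Y_{y-1})+H(X,Y_y,A)\\
&\qquad-H(X,Y_{y-1},A).
\end{align*}
The first relation reads $H(Y'_y)-H(Y_y)=H(A|Y_y)-H(A|Y_{y-1})$, which telescopes to~\eqref{eq:dim}. Subtracting it from the second gives
\[
H(X|Y_y)-H(X|Y'_y)\ge I(X;A|Y_y)-I(X;A|Y_{y-1}).
\]
Hence $\sum_{i=1}^y(H(X|Y_i)-H(X|Y'_i))\ge I(X;A|Y_y)$. Multiply by $\lambda_y$ and sum over $y$ to obtain~\eqref{eq:pot}.
\end{IEEEproof}

We now choose a random demand vector $\dv$, put $X=X_\dv$, and insert random subspaces $A_1,\dots,A_J$ into the empty flag. Let $\Yv^j$ be the flag after $j$ insertions. Entropies are computed for fixed values of these choices and of the metadata, and $\E$ averages over both. Inserting each user at most once gives a preliminary bound.

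\begin{lem}
\label{lem:single}
With $T=\lfloor\Ksf(\Msf+1)/\Nsf\rfloor$,
\[
\Rlin{s}+1\ge\frac{T}{T+1}\cdot\frac{\Nsf}{\Msf+1}.
\]
\end{lem}

\begin{IEEEproof}
Assume $T\ge1$. Let $a=(\Msf+1)/\Nsf$, $J=\lceil T/a\rceil\le\Ksf$ and $\theta=T+1$. Take independent uniform demands and $A_j=Z_j+F_{d_j}$. For $Y=Y^{j-1}_y$, decodability gives $I(X;A_j|Y)\ge H(F_{d_j}|Y,Z_j)$. The demand $d_j$ is independent of the subspaces $Y$ and $Z_j$, and $\sum_nH(F_n|Y,Z_j)\ge\Nsf-H(Y,Z_j)$. Therefore
\[
\E I(X;A_j|Y)\ge1-\E\big[H(Y)+H(A_j|Y)\big]/\Nsf.
\]
By Lemma~\ref{lem:insert}, $\sum_y\E H(Y^{j-1}_y)\le(j-1)a\Nsf$ and $\sum_jH(A_j|Y^{j-1}_y)\le y\Nsf$. Summing~\eqref{eq:pot} over $j$ gives
\[
\tbinom{T+1}2\Rsf\ge\sum_{j=1}^J\big(T-(j-1)a\big)-\tbinom{T+1}2.
\]
By~\eqref{eq:trap}, the sum is at least $T^2/(2a)$.
\end{IEEEproof}

This bound loses a constant factor when $\Ksf(\Msf+1)/\Nsf$ is bounded, because there are too few users. We cannot simply insert a user twice, since the flag would already depend on its demand. Instead we insert large random groups of users, each with the \emph{unordered} set of its requested files. Each user can then appear many times while its own demand stays largely hidden.

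\begin{lem}
\label{lem:group}
Let $s=\Ksf\Msf/\Nsf+q$. Let $(\Rsf,\delta)$ be $(\Rlin{s},0)$ or $(\Rlin{d},1)$. For every integer $T\ge1$ and every $p\in(0,1)$,
\[
\Big(1+\frac2T\Big)\frac\Rsf\Ksf\ge\frac1{s-\delta}-\frac4T-4\eta,\quad
\eta=ps+\frac{2^{T/p}}{p\sqrt\Ksf}.
\]
\end{lem}

\begin{IEEEproof}
We have $s-\delta\ge1$, since $\Ksf\Msf\ge\Nsf$ in a D2D network. Put $J=\lfloor T/(p(s-\delta))\rfloor$, so that $pJ\le T$.

\emph{Step 1: the groups.}
Take $q\Nsf$ slots, of which the first $\Ksf$ are the users. Let $\varphi$ be a uniform bijection from the slots to $[\Nsf]\times[q]$, and let $d_k$ be the first coordinate of $\varphi(k)$. Independently, form sets $\Uc_1,\dots,\Uc_J$ by placing each slot in each set with probability $p$, all choices being independent. Let $\Sc_j=\Uc_j\cap[\Ksf]$, and define
\[
C_j=\sum_{k\in\Sc_j}Z_k,\qquad A_j=C_j+\sum_{k\in\Uc_j}F_{d_k}.
\]
Then $\E H(C_j)\le p\Ksf\Msf$ and $\E H(A_j)\le ps\Nsf$.

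Fix $j$ and $y$, and write $Y=Y^{j-1}_y$. Decodability gives
\begin{align}
I(X;A_j|Y)\ge I(X;C_j|Y)+H\big((F_{d_k})_{k\in\Sc_j}\big|Y,C_j\big).
\label{eq:two}
\end{align}

\emph{Step 2: what the group transmits.}
In a D2D network, $C_j$ determines the signals of the users in $\Sc_j$. The first term of~\eqref{eq:two} is then at least
\[
\textstyle\sum_{k\in\Sc_j}H(X_{\dv,k}|Y,X_{\dv,1},\dots,X_{\dv,k-1}).
\]
The set $\Sc_j$ is independent of the metadata, $\dv$ and $Y$. So in both models
\begin{align}
\E I(X;C_j|Y)\ge\delta p\,\E H(X|Y).
\label{eq:tx}
\end{align}

\emph{Step 3: what the group decodes.}
Put $g_n=H(F_n|Y,C_j,F_1,\dots,F_{n-1})\in[0,1]$, so that $\sum_ng_n=\Nsf-H(Y,C_j)$. By the chain rule, the second term of~\eqref{eq:two} is at least $\sum_{k\in\Sc_j}g_{d_k}$ minus the number of pairs in $\Sc_j$ with equal demands. The expected number of such pairs is at most $p^2\Ksf q$.

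Partition the slots into $2^{j-1}$ possibly empty cells according to their membership in $\Uc_1,\dots,\Uc_{j-1}$. Let $\Gc$ consist of the metadata, the sets $\Uc_1,\dots,\Uc_j$, and the sets $\varphi(\Uc_1),\dots,\varphi(\Uc_{j-1})$. It determines $Y$, $C_j$ and all $g_n$. Given $\Gc$, the map $\varphi$ is a uniform bijection from each cell $c$ onto the known set $\varphi(c)$.

Let $\bar g_c\in[0,1]$ be the mean of $g_n$ over $(n,i)\in\varphi(c)$, with $\bar g_c=0$ for an empty cell. Let $\nu=p\Ksf/(q\Nsf)\le1$. Since $\sum_c|c|\bar g_c=q\sum_ng_n$,
\begin{align*}
\E\Big[\sum_{k\in\Sc_j}g_{d_k}\Big|\Gc\Big]&=\sum_c|c\cap\Sc_j|\,\bar g_c\\
&\ge\frac{p\Ksf}{\Nsf}\sum_ng_n-\sum_c\big||c\cap\Sc_j|-\nu|c|\big|.
\end{align*}
Let $\pi_c$ be the probability that a slot lies in cell $c$. Then $|c\cap\Sc_j|$ is binomial with parameters $(\Ksf,p\pi_c)$, and $|c|$ is binomial with parameters $(q\Nsf,\pi_c)$. Thus $|c\cap\Sc_j|$ and $\nu|c|$ have the same mean, and each has variance at most $\Ksf$. The last sum therefore has expectation at most $2^{j-1}\cdot2\sqrt\Ksf\le2^{T/p}\sqrt\Ksf$.

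Finally, $\E H(Y,C_j)\le\E H(Y)+p\Ksf\Msf$. Combining these estimates with~\eqref{eq:two} and~\eqref{eq:tx},
\begin{align}
\E I(X;A_j|Y)\ge{}&\delta p\,\E H(X|Y)\nonumber\\
&+p\Ksf\big(1-\eta-\E H(Y)/\Nsf\big).
\label{eq:gain}
\end{align}

\emph{Step 4: summation.}
Let $\theta_j=T+\delta pj\le2T$ and $\phi_j=\E\Phi_{\theta_j}(\Yv^j)$. In round $j$ we use the weights $\lambda_y$ of $\theta_j$, whose sum is $\theta_j-1$. Among the indices $y<\theta_j$, at most one has $\lambda_y\ne1$. So raising $\theta_{j-1}$ to $\theta_j$ gives
\[
\E\Phi_{\theta_j}(\Yv^{j-1})\le\phi_{j-1}+\delta p\sum_y\lambda_y\E H(X|Y^{j-1}_y)+p\Rsf.
\]
Now apply~\eqref{eq:pot} and~\eqref{eq:gain}. The terms containing $\delta p\,\E H(X|Y^{j-1}_y)$ cancel. Lemma~\ref{lem:insert} also gives $\sum_y\E H(Y^{j-1}_y)\le jps\Nsf$. Hence
\begin{align*}
\phi_{j-1}-\phi_j+p\Rsf&\ge p\Ksf\big((\theta_j-1)(1-\eta)-jps\big)\\
&\ge p\Ksf\big(T-jp(s-\delta)-1-2T\eta\big).
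\end{align*}
Sum over $j\in[J]$. Using $\phi_0\le T^2\Rsf/2$, $\phi_J\ge0$, $pJ\le T$ and~\eqref{eq:trap}, we obtain
\[
\Big(\frac{T^2}2+T\Big)\Rsf\ge\Ksf\Big(\frac{T^2}{2(s-\delta)}-2T-2T^2\eta\Big).
\]
Dividing by $\Ksf T^2/2$ proves the lemma.
\end{IEEEproof}

{\it Completing the proof.}
For~\eqref{eq:convs} we may discard users, so assume there that $\Ksf\le\Nsf$ and $q=1$. Both bounds then have the denominator
\[
D=\Msf+(q-\delta)\Nsf/\Ksf\ge\Msf+1-\Nsf/\Ksf.
\]
Suppose that one of them fails by a fixed factor along a sequence with $\min\{\Ksf,\Nsf\}\to\infty$. Pass to a subsequence on which $\Msf/\Nsf$ converges and $\Ksf(\Msf+1)/\Nsf$ either stays bounded or tends to infinity.

In the first case, $s$ is bounded. In Lemma~\ref{lem:group}, let $\Ksf\to\infty$, then $p\to0$, then $T\to\infty$. This gives $\Rsf\ge(1-o(1))\Ksf/(s-\delta)=(1-o(1))\Nsf/D$.

In the second case, $D\ge(1-o(1))(\Msf+1)$. If $\lim\Msf/\Nsf<1$, Lemma~\ref{lem:single} gives $\Rsf\ge(1-o(1))(\Nsf-\Msf)/(\Msf+1)$. If $\lim\Msf/\Nsf=1$, the same follows from $\Rsf\ge\max_nH(F_n|Z_1)\ge1-\Msf/\Nsf$.

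Each case contradicts the choice of the sequence. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:all}}

Let $\kappa=\lfloor\Ksf/\Nsf\rfloor$, and keep only $\kappa\Nsf$ users. Put
\[
b=\lceil\Nsf/\sqrt\kappa\rceil,\qquad n=\Nsf-b,\qquad L=\kappa b.
\]
If $b=\Nsf$, the right side of~\eqref{eq:all} is negative, so assume $n\ge1$. Call $F_{n+1},\dots,F_\Nsf$ the \emph{reserve} files. Call a demand vector \emph{balanced} if each file is requested exactly $\kappa$ times.

{\it Demands.}
For each $j\in[n+L]$, choose a balanced demand vector in which user $y\in[L]$ requests
\begin{itemize}
\item $F_{j+1-y}$, if $1\le j+1-y\le n$;
\item a reserve file, if $j+1-y>n$.
\end{itemize}
This is possible because the reserve files can receive $L$ requests. Let $X_j$ be the corresponding signal.

We label the users and the files by independent uniform permutations, and average all entropies over them. For every file labeling, the actual demand vector behind $X_j$ is uniform among the balanced vectors. It is therefore independent of that labeling. Writing $F$ for the library, it follows that
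\[
V=H(F|X_j)\quad\text{and}\quad w=H(F_i|X_j)
\]
do not depend on $i$ or $j$. Moreover, $\Nsf-\Rsf\le V\le\Nsf w$. Put $V'=V-bw$. Then $V'\le nw$, and since $w\le1$,
\begin{align}
\Rsf\ge\Nsf-V'-b.
\label{eq:RV}
\end{align}
We may thus assume $V'>0$, and hence $w>0$.

{\it A telescoping inequality.}
For $0\le y\le L$ and $0\le m\le n$ with $y+m\ge1$, define
\begin{align*}
C_{y,m}&=(Z_1,\dots,Z_y,F_{m+1},\dots,F_\Nsf),\\
u_{y,m}&=H(F|C_{y,m}),\quad v_{y,m}=H(F|C_{y,m},X_{y+m}).
\end{align*}
For $y,m\ge1$, user $y$ decodes $F_m$ from $X_{y+m-1}$. Hence
\begin{align*}
v_{y-1,m}-v_{y,m-1}&=H(Z_y|C_{y-1,m},X_{y+m-1})\\
&\le H(Z_y|C_{y-1,m})=u_{y-1,m}-u_{y,m}.
\end{align*}
Sum over $y\in[L]$ and $m\in[n]$. Since $v_{y,0}=0$, $u_{0,m}=m$ and $v_{L,m}\le u_{L,m}$, we get
\begin{align}
\sum_{m=1}^nv_{0,m}+\sum_{y=1}^Lv_{y,n}\le\frac{n(n+1)}2\le\frac{\Nsf^2}2.
\label{eq:tele}
\end{align}

{\it The boundary terms.}
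Each file has entropy $w$ given $X_m$, so $v_{0,m}\ge(V'-(n-m)w)^+$. Under $X_{y+n}$, each user $k\le y$ decodes a reserve file $F_i$, so
\[
H(Z_k|X_{y+n},F_i)=H(Z_k|X_{y+n})-w\le\Msf-w.
\]
Thus $v_{y,n}\ge(V'-yc)^+$, where $c=\max\{\Msf-w,V'/L\}$.

As $V'\le nw$ and $V'\le Lc$, the left side of~\eqref{eq:tele} is at least $\sum_{i\ge0}(V'-iw)^++\sum_{y\ge1}(V'-yc)^+$. Put $x=V'/\Nsf\le w$. Then~\eqref{eq:trap} gives
\[
x^2\Big(\frac1w+\frac1c\Big)\le1.
\]

If $c=V'/L$, this implies $V'\le\Nsf^2/L\le\Nsf/\sqrt\kappa$, and~\eqref{eq:RV} proves~\eqref{eq:all}.

Otherwise $c=\Msf-w$, and $x^2\Msf\le w(\Msf-w)$. In particular, $x\le\sqrt\Msf/2$. Now let $\Msf\le1$ and suppose $x>\Msf/(\Msf+1)$. Then $w\ge x>\Msf/2$, so $w(\Msf-w)\le x(\Msf-x)$. This gives $x\Msf\le\Msf-x$, a contradiction. So $x\le1-\rho(\Msf)$ for every $\Msf$, and~\eqref{eq:RV} again proves~\eqref{eq:all}. \hfill\IEEEQED

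\subsection{Proof of Theorem~\ref{thm:barrier}}

For integers $i,j,l\ge0$, put $x=i/a$, $z=j/b$ and $r=1-l/\Nsf$. Define
\begin{align*}
f(i,j,l)={}&\tfrac\Nsf2(r-z)^+(1-x)^++\tfrac\Nsf2(r-x)^+(1-z)^+\\
&+\tfrac\Nsf{112}\big((1-4x)^+(1-4z)^+-1\big).
\end{align*}
Let $\Delta_1,\Delta_2,\Delta_3$ be the forward differences in the three variables. Each factor $(\cdot)^+$ is nonnegative and nonincreasing, and all its second differences $\Delta_u\Delta_v$ are nonnegative, including those with $u=v$. Products inherit these properties. So each of the three terms of $f$ is nonincreasing and has nonnegative second differences.

We claim that, for $i,j\ge1$,
\begin{align}
\Delta_1\Delta_2f(i-1,j-1,l)\ge f(i,j,l)-f(i,j,l+1).
\label{eq:pde}
\end{align}
Call the first term of $f$ \emph{active} if $z<r$ and $x<1$, and the second if $x<r$ and $z<1$. An active term contributes $\Nsf/(2ab)=7/16$ to the left side. It contributes at most $(1-x)/2$ or $(1-z)/2$, respectively, to the right side. Inactive terms and the third term contribute nothing to the right side. If $x,z\le1/4$, the third term contributes $1/8$ to the left side, and~\eqref{eq:pde} follows.

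Now let $\max\{x,z\}>1/4$. If both terms are active, the right side is at most $1-(x+z)/2<7/8$. If only the first is active, then $x\ge r>z$, so $x>1/4$ and the right side is below $3/8$. The case of the second term is symmetric. If neither is active, the right side is zero. This proves~\eqref{eq:pde}.

For a set $\Ac$ of symbols, let $\mathbf v(\Ac)=(i,j,l)$. Here $i$ counts the signals in $\Ac$, and $j$ counts the caches. The number $l$ counts the files that lie in $\Ac$ or equal $F_{d_k}$ for some $X_\dv,Z_k\in\Ac$. The function $h_0(\Ac)=\Nsf-f(\mathbf v(\Ac))$ is monotone and vanishes on the empty set.

To check submodularity, take distinct symbols $e,e'\notin\Ac$. Let $\mathbf v=\mathbf v(\Ac)$, and let $\alpha,\alpha'\ge0$ be its increments when $e$ or $e'$ is added. The quantity
\[
G=f(\mathbf v)-f(\mathbf v+\alpha)-f(\mathbf v+\alpha')+f(\mathbf v+\alpha+\alpha')
\]
is a sum of unit second differences, so $G\ge0$. Unless one symbol is a signal and the other a cache, we have $\mathbf v(\Ac\cup\{e,e'\})\le\mathbf v+\alpha+\alpha'$, and submodularity follows.

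In the remaining case, the pair determines at most one further file. Write $\mathbf v+\alpha+\alpha'=(i,j,l)$. Order the unit steps of $\alpha$ and $\alpha'$ so that the signal step and the cache step come last. The expansion of $G$ then contains $\Delta_1\Delta_2f(i-1,j-1,l)$. By~\eqref{eq:pde}, $G$ remains nonnegative when its last term is replaced by $f(i,j,l+1)$. So $h_0$ is submodular.

The truncation $h=\min\{\Nsf,h_0\}$ is therefore a polymatroid. It gives rank $\Nsf-f(0,0,l)=l$ to any $l$ files, so its total rank is $\Nsf$. Adding $F_{d_k}$ to $\{X_\dv,Z_k\}$ leaves $\mathbf v$ unchanged, which gives decodability. Finally, $h(X_\dv)=\frac{29}{28}\cdot\frac\Nsf a=\Rsf$ and $h(Z_k)=\frac{29}{28}\cdot\frac\Nsf b=\Msf$. \hfill\IEEEQED

\section{Numerical Evaluations}

Table~\ref{tab:num} lists the load divided by $\Nsf$ in the limit $\Ksf\gg\Nsf\gg1$. In this limit, the scheme of~\cite{WSJTC} and the YMA scheme both give $(1-e^{-\Msf})/\Msf$, and the converse of~\cite[Theorem~2]{YMA2} gives $\sqrt{1+\Msf^2}-\Msf$. The ratio of the earlier load to ours peaks at about $1.298$, near $\Msf=1.79$.

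\begin{table}[t]
\centering
\caption{Normalized load $\Rsf/\Nsf$ for $\Ksf\gg\Nsf\gg1$.}
\label{tab:num}
\begin{tabular}{lcccc}
\toprule
$\Msf$ & $1/4$ & $1/2$ & $1$ & $2$\\
\midrule
Schemes of~\cite{WSJTC,YMA} & 0.885 & 0.787 & 0.632 & 0.432\\
Linear optimum (Theorem~\ref{thm:main}) & 0.800 & 0.667 & 0.500 & 0.333\\
Converse of Theorem~\ref{thm:all} & 0.800 & 0.667 & 0.500 & 0.293\\
Converse of~\cite{YMA2} & 0.781 & 0.618 & 0.414 & 0.236\\
\bottomrule
\end{tabular}
\end{table}

There is also a gain in the system $(\Ksf,\Nsf)=(10,5)$ evaluated in~\cite{WSJTC}. Theorem~\ref{thm:scheme} lowers the private D2D load from $3.525$ to $3.214$ at $\Msf=1$, and from $2.457$ to $2.368$ at $\Msf=3/2$. At $\Msf=2$ the scheme of~\cite{WSJTC} is the better one.

\section{Conclusions}
\label{sec:conclusion}

Under linear placement, we determined the first-order optimal load of shared-link caching for all $\Ksf\ge\Nsf$. We did the same for private D2D caching when $\Nsf$ divides $\Ksf$ or $\Ksf(\Msf+1)/\Nsf\to\infty$, and found that privacy is asymptotically free there. For $\Msf\le1$ and $\Ksf/\Nsf\to\infty$, the characterization holds for all codes.

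We have not settled nonlinear placement for $\Msf>1$, and Theorem~\ref{thm:barrier} shows that Shannon-type inequalities cannot prove the linear tradeoff optimal throughout that range. The private D2D load also remains open when $\Ksf(\Msf+1)/\Nsf$ is bounded and $\Nsf$ does not divide $\Ksf$. Finally, our scheme uses a very large subpacketization, which we have not tried to reduce.

\end{document}
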